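\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cO}{\mathcal O}
\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\oP}{\overline P}
\newcommand{\oT}{\overline T}
\newcommand{\oB}{\overline B}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Affine Deligne-Lusztig Varieties Whose Irreducible Components Are of Deligne-Lusztig Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $\GL_n$ and $b$ basic, we determine all $\lambda$ such that every irreducible component of the affine Deligne-Lusztig variety $X_\lambda(b)$ is an equivariant affine space fibration over a classical Deligne-Lusztig variety.
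Up to duality these $\lambda$ form three families, one of which is not of finite Coxeter type when $n\ge 4$.
In each case the components are pairwise disjoint, and each is the product of a Drinfeld upper half space and an affine space.
We also show that no such $\lambda\neq0$ exists for a split, simply connected, almost simple group that is not of type $A$.
\end{abstract}

\section{Introduction}
Fix a non-archimedean local field $F$ with uniformizer $t$ and residue field $k=\F_q$ of characteristic $p$.
Denote by $L$ its completed maximal unramified extension, by $\cO\subset L$ and $\cO_F\subset F$ the rings of integers, and by $\sigma$ the Frobenius automorphism of $L/F$.
All schemes over $\bar k$ are replaced by their perfections.

Consider a split connected reductive group $G$ over $\cO_F$, with a Borel subgroup $B=TU$, and put $K=G(\cO)$.
To a dominant cocharacter $\lambda$ and an element $b\in G(L)$ one attaches the affine Deligne-Lusztig variety
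$$X_\lambda(b)=\{xK\in G(L)/K\mid x^{-1}b\sigma(x)\in Kt^\lambda K\},$$
on which the $\sigma$-centralizer $J_b$ of $b$ acts.
Throughout, $b$ is basic and $X_\lambda(b)\neq\emptyset$, so that $\lambda$ determines the $\sigma$-conjugacy class of $b$.

The dimension of $X_\lambda(b)$ is known \cite{GHKR,Viehmann,Zhu}, and so are the $J_b$-orbits of its irreducible components \cite{XZ,Nie,ZZ} and their stabilizers \cite{HZZ}.
Much less is known about the components themselves.
G\"ortz, He and Nie \cite{GH,GHN} classified the closed affine Deligne-Lusztig varieties that are naturally stratified by classical Deligne-Lusztig varieties.
Products of classical Deligne-Lusztig varieties with affine spaces appear at Iwahori level in \cite{CI,SSY} (see also \cite{HNY}), and as strata in \cite{Shimada3}.

Shimada \cite{Shimada} described all components for $\GL_3$ in equal characteristic, and listed the $\lambda$ for which each of them is an affine space fibration over a Deligne-Lusztig variety.
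For $\GL_n$, he introduced in \cite{Shimada2} a sufficient condition for this property, called finite Coxeter type, and classified the cocharacters satisfying that condition.
Here we classify the geometric property itself, for all $n$.

We say that an irreducible component $Z$ is {\it of DL type} if it has an affine space fibration over a Deligne-Lusztig variety for the reductive quotient of its stabilizer, equivariant for this stabilizer (Definition \ref{DLtype}).
Write $\omega_i=(1^i,0^{n-i})$ and $\lambda^*=(-\lambda_n,\ldots,-\lambda_1)$.

\begin{theo}\label{main}
Let $G=\GL_n$ and let $\lambda$ be non-central.
All irreducible components of $X_\lambda(b)$ are of DL type if and only if, modulo $\Z\omega_n$, one of $\lambda,\lambda^*$ belongs to the following list:
$$m\omega_1\ \ (m\geq1),\qquad m\omega_1+\omega_{n-1}\ \ (m\geq2),\qquad m\omega_1+\omega_2\ \ (m\geq n-1).$$
In these cases, write $J_b=\GL_{n'}(D)$ with $D$ a division algebra, and let $\Omega$ be the Drinfeld upper half space of dimension $n'-1$ over $\F_{q^{n/n'}}$.
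Then
$$X_\lambda(b)\cong\bigsqcup_{i=1}^{N}\ \bigsqcup_{J_b/\GL_{n'}(\cO_D)}\Omega\times\A^{e},\qquad e=\langle\rho,\lambda\rangle-\frac{n+n'}2+1,$$
where $\rho$ is the half sum of the positive roots, $N=1$ for the first family, and $N=n-1$ for the other two.
\end{theo}

The first two families and their duals are the cocharacters of finite Coxeter type, and their product decomposition is due to Shimada \cite{Shimada2}.
For $n\geq4$ the third family shows that his condition is not necessary.
If $b$ is superbasic, a component is of DL type exactly when it is an affine space.
So the theorem also decides when all components of a superbasic $X_\lambda(b)$ are affine spaces.

\begin{theo}\label{other}
Let $G$ be almost simple and not of type $A$, and let $\lambda\neq0$.
If $\lambda$ lies in the coroot lattice, or if $\lambda$ is singular, then some irreducible component of $X_\lambda(b)$ is not of DL type.
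In particular, this holds for every $\lambda\ne0$ if $G$ is simply connected.
\end{theo}

Two questions are not settled here.
Theorem \ref{other} omits regular $\lambda$ outside the coroot lattice.
Also, \cite[Corollary 6.5]{Shimada} allows non-equivariant fibrations over Deligne-Lusztig varieties of arbitrary groups.
For $n=3$ that gives the same list as Theorem \ref{main}, but our proof of necessity uses equivariance.

The proof of Theorem \ref{main} goes as follows.
A component of DL type has the equivariant cohomology of the classifying space of a finite torus.
This forces it to contain a ``monomial'' lattice, and imposes relations on the Chern classes of the Hodge bundles.
In Section \ref{families} we construct curves and surfaces that no such component can contain.
In Section \ref{frames} we construct entire components that are not of DL type.
Their closedness comes from a minimality argument, in the spirit of \cite[Lemma 4.2]{Shimada}.
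The cocharacters that remain are treated in Section \ref{structure}, using the cyclic vectors of \cite{CI} and the semi-module coordinates of \cite{dJO,Viehmann}.
Theorem \ref{other} is proved in Section \ref{othertypes}.

\section{Definitions and Basic Properties}
We write $[x]\in\cO$ for the Teichm\"uller lift of $x\in\bar k$, and $\ell$ for a prime different from $p$.

\subsection{Components of DL Type}
We use two general results.
First, $X_\lambda(b)$ is locally perfectly of finite type, and each irreducible component $Z$ is quasi-compact of dimension
\begin{equation}\label{dim}
\dim Z=\langle\rho,\lambda\rangle-\tfrac12\mathrm{def}(b),
\end{equation}
where $\mathrm{def}(b)$ is the difference of the $F$-ranks of $G$ and $J_b$; see \cite{HaV,GHKR,Viehmann,Zhu,HV,Takaya}.
Second, the stabilizer $P\subset J_b$ of $Z$ is a very special parahoric subgroup \cite[Theorem A]{HZZ}.
Thus $P$ is hyperspecial if $b=1$, and conjugate to $\GL_{n'}(\cO_D)$ if $G=\GL_n$.
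Let $\oP$ be its reductive quotient over $k$.
The surjection $P\to\oP(k)$ has pro-$p$ kernel.

\begin{defi}\label{DLtype}
The component $Z$ is {\it of DL type} if there are a Deligne-Lusztig variety $X(w)$ in the full flag variety of $\oP$ and a $P$-equivariant perfectly smooth surjection $\pi\colon Z\to X(w)$ whose geometric fibers are affine spaces.
We say that $\lambda$ is {\it of DL type} if all components of $X_\lambda(b)$ are.
\end{defi}

Put $H^2_P(Z)=H^2([P\backslash Z],\Z_\ell(1))$.
Here $P$ is replaced by its quotient by a small open normal pro-$p$ subgroup, the choice of which does not matter.
For a finite abelian group $\Gamma$ fixing a point $x$, the group $H^2_\Gamma(x)$ is the $\ell$-part of $\mathrm{Hom}(\Gamma,\bar k^\times)$.

\begin{lemm}\label{torus}
Let $Z$ be of DL type.
There are a maximal $k$-torus $\oT_w\subset\oP$ of type $w$, a subgroup $\Gamma\subset P$ mapping isomorphically onto $\oT_w(k)$, and a $\Gamma$-stable fiber $Z_0$ of $\pi$, such that the following hold.
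\begin{enumerate}[(i)]
\item The group $H^2_P(Z)$ is finite, and $Z$ contains no complete curve.
\item Every element of $\Gamma$ fixes a point of $Z_0$.
\item If $\Gamma$ fixes $x\in Z_0$, then $H^2_P(Z)\to H^2_\Gamma(x)$ is bijective.
\end{enumerate}
\end{lemm}
\begin{proof}
The trace map and duality give $R\pi_*\Z_\ell=\Z_\ell$.
So $Z$ and $X(w)$ have the same equivariant cohomology.
Let $\oT\subset\oB$ be a Borel pair of $\oP$ over $k$.
By Lang's theorem, $[\oP(k)\backslash X(w)]$ is the quotient of $\oB\dot w\oB$ by the $\sigma$-conjugation action of $\oB$.
Its map to the quotient of $\dot w\oT$ by $\oT$ only discards affine spaces and a connected unipotent group, so it induces an isomorphism on cohomology.
Choose $g$ with $g^{-1}\sigma(g)=\dot w$ and put $\oT_w=g\oT g^{-1}$.
The last quotient is the classifying stack of $\oT_w(k)$, and the fixed point $g\oB\in X(w)$ gives a section of the map.

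Lift $\oT_w(k)$, which has order prime to $p$, to $\Gamma\subset P$, and put $Z_0=\pi^{-1}(g\oB)$.
We obtain (iii) and the finiteness in (i).
An equivariant ample line bundle on $X(w)$ has torsion Chern class.
Hence $X(w)$ contains no complete curve, and neither does $Z$.
Finally, by \cite[Theorem 3.2]{DL}, the fixed locus of $\gamma\in\Gamma$ in $Z_0$ has Euler characteristic $\mathrm{tr}(\gamma\mid H^*_c(Z_0))=1$.
\end{proof}

\subsection{Hodge Bundles}
The elements $g$ with $(xK,b\sigma(x)K)=(gK,gt^\lambda K)$ form a torsor under $K\cap t^\lambda Kt^{-\lambda}$ over $X_\lambda(b)$.
The image of this group in $G(\bar k)$ is a parabolic subgroup whose Levi factor is the centralizer of $\lambda$.
So each character $\chi$ of this centralizer defines a $J_b$-equivariant line bundle $\mathcal H_\chi$ on $X_\lambda(b)$.

\begin{prop}\label{nonelliptic}
Suppose that the root system of $G$ is irreducible and that $\lambda$ is non-central.
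Suppose that $t^\lambda\dot v$ is basic for an element $v$ of the Weyl group that fixes a non-zero vector in the span of the coroots.
Then $\lambda$ is not of DL type.
\end{prop}
\begin{proof}
We may take $b=t^\lambda\dot v$. Put $\phi(g)=b\sigma(g)b^{-1}$.
Then $\phi$ preserves $T(\bar k)\subset T(\cO)$ and acts on its characters by $qv^{-1}$.
Choose a non-zero character $\chi$ of the centralizer of $\lambda$ lying in the span of the roots.
There is a unique $\psi\in X^*(T)_\Q$ with
\begin{equation}\label{psi}
\psi\circ\phi-\psi=\chi\circ\phi,
\end{equation}
and it is a non-zero element of the span of the roots.

The fixed locus of $t^\lambda v$ in the adjoint apartment is non-empty and has positive dimension.
An irreducible root system is not contained in a union of two hyperplanes.
So some root $\beta$ is non-constant on this locus and satisfies $\langle\psi,\beta^\vee\rangle\neq0$.
Let $\mathcal P\subset G(L)$ be the parahoric subgroup of a fixed point at which $\beta$ vanishes.
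It is $\phi$-stable and contains $M(\cO)$, where $M\supset T$ is the Levi subgroup with roots $\pm\beta$.
Let $H$ be the quotient of $\mathcal P$ by a sufficiently deep Moy-Prasad subgroup, and let $M_H$ be the image of $M(\cO)$.
Set
$$\tilde S=\{g\in H\mid g^{-1}\phi(g)\in M_H\},\qquad S=\tilde S/T(\bar k).$$
For $g\in\tilde S$ we have $(gK,b\sigma(g)K)=(\phi(g)K,\phi(g)t^\lambda K)$.
So $g\mapsto gK$ defines a morphism $S\to X_\lambda(b)$, and $\mathcal H_\chi$ pulls back to the line bundle attached to $\chi\circ\phi$.

Assume that $\lambda$ is of DL type.
As $S$ is perfectly smooth, each of its connected components maps into one irreducible component.
By Lemma \ref{torus} (i), $\chi\circ\phi$ maps to zero in $H^2(S,\Q_\ell)=H^2_T(\tilde S,\Q_\ell)$.
The Lang map $\tilde S\to M_H$ is a finite Galois covering, so $\chi\circ\phi$ maps to zero in $H^2_T(M_H,\Q_\ell)$, where $T$ acts by $\phi$-conjugation.
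By the Leray spectral sequence, it is then in the image of $H^1(M_H,\Q_\ell)=X^*(M)_{\Q_\ell}$ under the map $\psi'\mapsto\psi'\circ\phi-\psi'$, which sends a unit to its weight.
Now (\ref{psi}) gives $\psi\in X^*(M)_{\Q_\ell}$, contradicting $\langle\psi,\beta^\vee\rangle\neq0$.
\end{proof}

\subsection{Lattices}
Until the end of Section \ref{structure}, let $G=\GL_n$, $V=L^n$ and $\Phi=b\sigma$.
Put $\kappa=\sum\lambda_i$, write $\nu=\kappa/n=\kappa_0/n_0$ in lowest terms, and put $n'=n/n_0$.
A lattice $\sL$ has {\it type} $\lambda$ if it has a basis $(u_i)$ such that $(t^{\lambda_i}u_i)$ is a basis of $\Phi\sL$.
These lattices form $X_\lambda(\Phi)=X_\lambda(b)$, and (\ref{dim}) reads
\begin{equation}\label{dimGL}
\dim X_\lambda(\Phi)=\langle\rho,\lambda\rangle-\frac{n-n'}2=\sum_{i=1}^{n-1}\bigl(\lambda_1+\cdots+\lambda_i-\lceil i\nu\rceil\bigr).
\end{equation}
Being of DL type is unchanged if we add a constant to all $\lambda_i$, or replace $\lambda$ by $\lambda^*$.
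An entry of $\lambda$ is {\it repeated} if its value occurs more than once.

The images of $\sL\cap t^{-j}\Phi\sL$ filter $\sL/t\sL$.
The $j$-th graded piece $\gr_j$ has as a basis the $u_i$ with $\lambda_i=j$.
It is a $J_b$-equivariant vector bundle on $X_\lambda(\Phi)$, and we put $\delta_j=c_1(\det\gr_j)$.

Put $\tau=t^{-\kappa_0}\Phi^{n_0}$ and $\Pi=t^x\Phi^y$, where $xn_0+y\kappa_0=1$.
Then $t=\Pi^{n_0}\tau^{-y}$ and $\Phi=\Pi^{\kappa_0}\tau^x$.
Call a lattice $\Lambda$ {\it special} if $\tau\Lambda=\Lambda$ and $\Pi\Lambda\subset\Lambda$.
Taking $\tau$-invariants identifies special lattices with $\cO_D$-lattices in $D^{n'}$, so they are parameterized by $J_b/\GL_{n'}(\cO_D)$.
The operator $\tau$ gives the $n'$-dimensional space $\Lambda/\Pi\Lambda$ an $\F_{q^{n_0}}$-structure.
The stabilizer $P$ of $\Lambda$ acts on this space through $\oP(k)=\GL_{n'}(\F_{q^{n_0}})$.
The variety $\Omega$ of lines contained in no rational hyperplane is a Deligne-Lusztig variety of $\oP$.

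\begin{defi}
A lattice is {\it monomial}, with {\it word} $\mu=(\mu_1,\ldots,\mu_n)$, if it has a basis $(e_i)_{i\in\Z/n}$ with $\Phi e_{i-1}=t^{\mu_i}e_i$ for all $i$.
Words are read cyclically.
\end{defi}

By the Dieudonn\'e-Manin classification, every word with sum $\kappa$ occurs.
The type of such a lattice is the decreasing rearrangement of $\mu$.
The rule $\zeta e_i=[\zeta]^{q^i}e_i$ embeds $\F_{q^n}^\times$ in $J_b$.
We call the image the {\it torus} of the basis, and denote the dual basis by $(\xi_i)$.

\section{Families of Lattices}\label{families}
In this section $\lambda$ is non-central.

\subsection{Complete Curves}
\begin{lemm}\label{curves}
In each of the following cases $X_\lambda(\Phi)$ contains a complete curve, and hence $\lambda$ is not of DL type.
\begin{enumerate}[(i)]
\item Two different values are repeated in $\lambda$.
\item Some entry of $\lambda$ is the average of $m\geq2$ other entries, which are not all equal.
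\end{enumerate}
\end{lemm}
\begin{proof}
(i) Let $A>B$ be the two values.
Take a monomial lattice of type $\lambda$ whose word begins with $(A,B,A,B)$.
For $(x:y)\in\mathbb P^1$, replace its summand $E=\cO e_1\oplus\cO e_3$ by
$$E'=\cO([x]e_1+[y]e_3)+t^{A-B}E.$$
The lattice $\Phi(\cO e_0\oplus\cO e_2)=t^AE$ has elementary divisors $(A,B)$ in $E'$, and so has $\Phi E'$ in $\cO e_2\oplus\cO e_4$.
So the type remains $\lambda$.

(ii) We may assume that the average is $0$.
Let $\beta_1\le\cdots\le\beta_m$ be the $m$ entries and put $f(l)=-(\beta_1+\cdots+\beta_l)$.
Thus $f(0)=f(m)=0$, and $f(l)>0$ for $0<l<m$.
Let $\sL_0$ be monomial with word $(0^{m+1},\ldots)$, where the dots are the remaining entries of $\lambda$.
For $(x:y)\in\mathbb P^1$ put $\varphi_l=[x]^{q^l}\xi_l+[y]^{q^l}\xi_{l+1}$ for $1\le l\le m$, and
$$\sL=\{v\in\sL_0\mid\varphi_l(v)\in t^{f(l)}\cO\text{ for }1\le l<m\}.$$
As $\varphi_{l+1}(\Phi v)=\sigma\varphi_l(v)$, the lattice $\Phi\sL\subset\Phi\sL_0$ is cut out by $\varphi_l\in t^{f(l-1)}\cO$ for $1<l\le m$.
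The $\varphi_l$ are independent modulo $t$, so they extend to a basis of $\bigoplus_{i=1}^{m+1}\cO\xi_i$.
In these coordinates $\sL$ and $\Phi\sL$ are both diagonal, and $\sL$ has type $\lambda$.
The points $(1:0)$ and $(0:1)$ give different lattices.
\end{proof}

\subsection{Relations between Chern Classes}
\begin{prop}\label{monomial}
Let $\lambda$ be of DL type.
Then every irreducible component $Z$ contains a monomial lattice whose word $\mu$ has the following property.
If $\mu_i$ is not repeated, then for all $j$ and all $\ell\neq p$,
$$\delta_j=\Bigl(\sum_{0\le m<n,\ \mu_{i+m}=j}q^m\Bigr)\delta_{\mu_i}\quad\text{in }H^2_P(Z).$$
\end{prop}
\begin{proof}
In Lemma \ref{torus} we have $\Gamma\cong\prod_i\F_{q^{n_i}}^\times$, embedded block diagonally in $\oP(k)$, with $\sum n_i=n$.
If $\Gamma$ is trivial, then $\oT_w$ is split, so $w=1$ and $X(w)$ is disconnected. This is impossible.

Suppose that there are at least two factors.
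Choose $\gamma\neq1$ in one of them, and a lattice $\sL\in Z$ fixed by $\gamma$.
The average of the powers of $\gamma$ is an idempotent different from $0$ and $1$, which commutes with $\Phi$ and preserves $\sL$.
So the entries of $\lambda$ split into two non-empty groups of average $\nu$.
If $v$ permutes each group cyclically, then $t^\lambda\dot v$ is basic.
This contradicts Proposition \ref{nonelliptic}.

Thus $\Gamma\cong\F_{q^n}^\times$ is cyclic, and it fixes some $\sL\in Z_0$.
A generator of $\Gamma$ has an eigenvalue $\zeta$ of order $q^n-1$ on $\Lambda/\Pi\Lambda$, where $\Lambda$ is a special lattice fixed by $P$.
Its eigenvalues on $V$ are therefore the $n$ distinct elements $[\zeta]^{q^i}$, and $\Phi$ permutes the eigenlines cyclically.
The lattice $\sL$ is the sum of its intersections with these lines.
We can choose a generator $e_0$ of one intersection with $\Phi^ne_0=t^\kappa e_0$.
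So $\sL$ is monomial, with torus $\Gamma$.
The stated relation holds for the characters of $\Gamma$ on the fibers at $\sL$, and Lemma \ref{torus} (iii) applies.
\end{proof}

\begin{prop}\label{surface}
Let $m\geq2$, $g\geq1$ and $c\in\Z$.
Suppose that $\lambda$ has a block of $m$ entries $c+mg,c,\ldots,c$, and two further entries $A\geq c+(m-1)g$ and $C\le c+g$.
Suppose also that some entry outside the block is not repeated in $\lambda$.
Then $\lambda$ is not of DL type.
\end{prop}
\begin{proof}
We may assume $c+g=0$.
Put $f(l)=lg$ for $0\le l<m$, and $f(m)=0$.
The block consists of the numbers $f(l-1)-f(l)$, and we have $A\geq f(m-2)\geq0\geq C$.
Let $\sL_0$ be monomial with $(\mu_0,\ldots,\mu_{m+1})=(A,0^m,C)$, the other $\mu_i$ being the remaining entries of $\lambda$.
For $(x,y,z)\in\bar k^3$ write $x_l=[x]^{q^l}$, and similarly $y_l,z_l$. Define
\begin{align*}
\varphi_l&=y_l\xi_l+z_l\xi_{l+1}\qquad(1\le l\le m-2),\\
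\varphi_{m-1}&=y_{m-1}\xi_{m-1}+z_{m-1}\xi_m+x_{m-1}\xi_0,\\
\varphi_m&=y_m\xi_m+z_mt^{-C}\xi_{m+1}+x_m\xi_1.
\end{align*}
The determinant of the coefficients of $\xi_1,\ldots,\xi_m$ reduces modulo $t$ to $\Delta^q$, where
$$\Delta=y^N-(-1)^mx^{q^{m-1}}z^{N-q^{m-1}},\qquad N=1+q+\cdots+q^{m-1}.$$
Let $S\subset\mathbb P^2$ be the locus $\Delta\neq0$.
Over $S$, we may replace $\xi_1,\ldots,\xi_m$ by $\varphi_1,\ldots,\varphi_m$ in the conditions defining $\sL_0$, and in those defining $\Phi\sL_0$, because $A\geq0\geq C$.
Put
$$\sL=\{v\in\sL_0\mid\varphi_l(v)\in t^{f(l)}\cO\text{ for }1\le l\le m\}.$$
For $v\in\sL_0$ and $2\le l\le m$ we have $\varphi_l(\Phi v)=\sigma\varphi_{l-1}(v)$, except when $l=m-1$.
In that case the difference is $x_{m-1}\xi_0(\Phi v)\in t^A\cO\subset t^{f(m-2)}\cO$.
Therefore
$$\Phi\sL=\{v\in\Phi\sL_0\mid\varphi_l(v)\in t^{f(l-1)}\cO\text{ for }1\le l\le m\}.$$
Both lattices are diagonal in the new coordinates, and $\sL$ has type $\lambda$.

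Scaling $(x,y,z)$ scales $\varphi_l$ with weight $q^l$.
So we obtain a morphism $S\to X_\lambda(\Phi)$.
On $S$, the bundle $\bigoplus_j\gr_j$ is a sum of line bundles, one for each coordinate.
The coordinate $\varphi_l$ gives $\cO_S(q^l)$, and the remaining $\xi_i$ give trivial bundles.
The polynomial $\Delta$ is irreducible because $N$ is prime to $q$.
Hence $\mathrm{Pic}(S)=\Z/N$, and $c_1(\cO_S(1))\neq0$ for $\ell\mid N$ by the Kummer sequence.
It follows that $\delta_{(m-1)g}|_S\neq0$, whereas $\delta_a|_S=0$ for a non-repeated entry $a$ outside the block.
As $S$ maps into one irreducible component, Proposition \ref{monomial} shows that $\lambda$ is not of DL type.
\end{proof}

\section{Construction of Irreducible Components}\label{frames}
Put $\Psi=t^{-1}\Phi$.
If $\nu\geq1$, then $\sL^+=\sum_{j\geq0}\Psi^j\sL$ is a lattice for every lattice $\sL$.

The transpose $\Phi^T$ of $\Phi$ is a $\sigma^{-1}$-linear operator on the dual of $V$.
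Taking dual lattices gives an isomorphism $X_\lambda(\Phi)\cong X_\lambda(\Phi^T)$ that reverses the words of monomial lattices.
In particular, $X_\lambda(\Phi^T)$ is equidimensional of dimension (\ref{dimGL}), and the next subsection applies to $\Phi^T$ as well.

\subsection{Frames}
Suppose that $n=rh+s$ with $2\le r<n$ and $s\in\{0,1\}$.
Put
$$d=(h+s,h^{r-1},0^{n-r}),\qquad c=\sum_{i=1}^r\binom{d_i}2=\sum_{j=1}^h(n-rj).$$
A direct calculation gives $\langle\rho,d\rangle=rc$.
Let $\lambda=\lambda'+d$, where $\lambda'$ is dominant and $\lambda'_i=0$ for $i>r$.

A {\it frame} of a $\Psi$-stable lattice $\sM$ is a tuple $v=(v_1,\ldots,v_r)$ such that the $\Psi^jv_i$ with $0\le j<d_i$ form a basis of $\sM$.
The $\Phi^jv_i$ with $0\le j<d_i$ then span a sublattice $\sL(v)$ of colength $c$.
It contains $t^h\sM$, so it is $\Phi$-stable, and $\sL(v)^+=\sM$.
Let $C$ be the $r\times r$ matrix whose $(i',i)$ entry is the coefficient of $v_{i'}$ in $\Psi^{d_i}v_i$.
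Then
\begin{equation}\label{coker}
\sM/\Psi\sM\cong\mathrm{Coker}\,C,\qquad\sL(v)/\Phi\sL(v)\cong\mathrm{Coker}\bigl(C\,\mathrm{diag}(t^{d_1},\ldots,t^{d_r})\bigr).
\end{equation}
So if $\sM$ has $\Psi$-type $\eta$, the $\Phi$-type of $\sL(v)$ is at most $\eta+d$ in the dominance order.
We call the frame {\it good} if equality holds.
For fixed $\eta$ this is an open condition, and it is automatic if $s=0$.

We cut a word with entries $\geq0$ after each non-zero entry, and call the pieces {\it segments}.

\begin{prop}\label{component}
Let $Z'$ be an irreducible component of $X_{\lambda'}(\Psi)$, some point of which has a good frame.
Let $Z$ be the set of all $\sL(v)$, for $v$ a good frame of a point of $Z'$.
\begin{enumerate}[(i)]
\item The set $Z$ is an irreducible component of $X_\lambda(\Phi)$.
\item Let $\sL\in Z$ be monomial.
Then its segments have lengths $d_1,\ldots,d_r$, and if $s=1$ the long one ends with $\lambda_1$.
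Moreover, $\sL^+\in Z'$ is monomial for $\Psi$, and its word is obtained by subtracting from each non-zero entry the length of its segment.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The lattice $\sL(v)$ depends only on $v$ modulo $t^{h+1}\sM$.
The pairs $(\sM,v\bmod t^{h+1}\sM)$, with $\sM\in Z'$ and $v$ good, form an irreducible variety of dimension $\dim Z'+rn(h+1)$.
Its fiber over $\sL\in Z$ is contained in $(\sL/t^{h+1}\sL^+)^r$.
So the closure of $Z$ in $X_\lambda(\Phi)$ has dimension at least $\dim Z'+rc$, and it is a component by (\ref{dimGL}).

Let $\sL$ lie in this closure.
By properness, $\sL$ has colength $c$ in a lattice $\sM$ belonging to the closure of $Z'$ in the affine Grassmannian.
The $\Psi$-type $\eta$ of $\sM$ is at most $\lambda'$, so $\sM$ is $\Psi$-stable.
Let $v_1,\ldots,v_r$ lift a basis of $\sL/(t\sL+\Phi\sL)$, and put $\sL_j=\sum_{i\le j}\Psi^i\sL\subset\sM$.
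We have $t\sL_{j+1}=\sum_{i\le j}\Psi^i(t\sL+\Phi\sL)$.
Hence $\sL_j/t\sL_{j+1}$ is spanned by the $r(j+1)$ vectors $\Psi^iv_m$ with $i\le j$, and
$$\len(\sL_{j+1}/\sL_j)\geq n-r(j+1).$$
For $0\le j<h$ these bounds add up to $c$.
So they are all equalities, and $\sL_h=\sM$.
Thus the $\Psi^iv_m$ with $i<h$ are independent in $\sM/t\sM$, and those with $i\le h$ span it.
After renumbering, $v$ is a frame of $\sM$, and $\sL=\sL(v)$ by comparing colengths.
Now $\lambda\preceq\eta+d\preceq\lambda'+d=\lambda$.
So $\sM\in Z'$ and $v$ is good, that is, $\sL\in Z$.

(ii) In the argument above, take for the $v_m$ the vectors $e_i$ with $\mu_i\neq0$.
They form a frame only if the $d_m$ are the lengths of the segments that follow them.
The basis $(\Psi^jv_m)$ of $\sL^+$ then has the stated word.
This word is a rearrangement of $\lambda-d$, so for $s=1$ the long segment ends with $\lambda_1$.
\end{proof}

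\subsection{Components Which Are Not of DL Type}
\begin{prop}\label{odd}
Let $n=rh+1$ with $r\geq2$ and $h\geq1$.
Suppose that $\lambda_i=0$ for $i>r$, that $\lambda_r\geq2h$, and that $\lambda_1-\lambda_2\geq2$.
Then some component of $X_\lambda(\Phi)$ contains no monomial lattice.
Hence $\lambda$ is not of DL type.
\end{prop}
\begin{proof}
Both $\lambda'=\lambda-d$ and $\lambda-2d$ are dominant.
Put $(a_1,\ldots,a_r)=(\lambda'_r,\ldots,\lambda'_1)$, so that $0<a_1\le\cdots\le a_{r-1}<a_r$.
Let $\sM$ be monomial for $\Psi$ with word
$$(0^h,a_1,\ 0^{h-1},a_2,\ \ldots,\ 0^{h-1},a_r).$$
In the reversed word, the long segment ends with $a_r=\lambda_1'$.
So the dual of $\sM$ comes from a good frame of a monomial lattice of type $\lambda-2d$ for $t^{-1}\Psi^T$.
Apply Proposition \ref{component} to $\Psi^T$ and a component through the latter lattice, and dualize.
We obtain a component $Z'\ni\sM$ of $X_{\lambda'}(\Psi)$ such that
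\begin{equation}\label{follow}
\text{in the word of any monomial lattice of $Z'$, $\lambda'_1$ is followed by $h$ zeros.}
\end{equation}

We claim that $\sM$ has a good frame.
Let $u_1,\ldots,u_r$ be the basis vectors with $\Psi^{d_i}u_i=t^{a_i}u_{i+1}$, where $u_{r+1}=u_1$.
Put $v_i=u_i$ for $i<r$ and $v_r=u_r+\Psi u_1$.
This is a frame, and $\Psi^hv_r=t^{a_r}u_1+t^{a_1}u_2$.
The columns of the second matrix in (\ref{coker}) are $t^h$ times
$$t^{a_1+1}v_2,\qquad t^{a_i}v_{i+1}\ \ (1<i<r),\qquad t^{a_r}v_1+t^{a_1}v_2.$$
These have elementary divisors $a_1,\ldots,a_{r-1},a_r+1$, which proves the claim.

Let $Z$ be the component of $X_\lambda(\Phi)$ obtained from $Z'$, and suppose that $\sL\in Z$ is monomial.
Then $\lambda_1$ ends the long segment, so it is followed by exactly $h-1$ zeros.
The same holds for $\lambda_1'$ in the word of $\sL^+\in Z'$, contradicting (\ref{follow}).
The last assertion follows from Proposition \ref{monomial}.
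\end{proof}

For $s=0$ we use a component swept out by cyclic vectors (compare \cite{CI,HNY}).

\begin{lemm}\label{cyclic}
For any $\lambda$, a monomial lattice with word $(\lambda_1,\ldots,\lambda_n)$ lies on an irreducible component of $X_\lambda(\Phi)$ that is stable under the torus of its basis.
\end{lemm}
\begin{proof}
Put $m_i=\lambda_1+\cdots+\lambda_i\geq i\nu$ and $\Lambda=\bigoplus_{0\le i<n}\cO t^{-\lfloor i\nu\rfloor}\Phi^ie_0$.
This lattice is stable under all $t^{-\lfloor i\nu\rfloor}\Phi^i$.
Let $\Lambda^\circ$ be the set of $v\in\Lambda$ such that the $t^{-\lfloor i\nu\rfloor}\Phi^iv$ with $0\le i<n$ form a basis of $\Lambda$.
It is open, stable under the torus, and contains $e_0$.

For $v\in\Lambda^\circ$ put $v_i=t^{-m_i}\Phi^iv$ and $\sL_v=\bigoplus_{0\le i<n}\cO v_i$.
Then $v_n\in\Lambda\subset\sL_v$, so $v_1,\ldots,v_n$ is also a basis of $\sL_v$, by comparing determinants.
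As $\Phi v_{i-1}=t^{\lambda_i}v_i$, the lattice $\sL_v$ has type $\lambda$.
It depends only on $v$ modulo a fixed power of $t$.

Suppose that $v=\sum_{0\le j<n}c_j\Phi^je_0$ satisfies $\sL_v=\sL_{e_0}$.
The coefficient of $e_0$ in $v_i$ shows that $c_{n-i}\in t^{m_i-\kappa}\cO$ for $0<i<n$.
These conditions have codimension $\sum_i(m_i-\lceil i\nu\rceil)$ in $\Lambda$.
By (\ref{dimGL}), the closure of $\{\sL_v\mid v\in\Lambda^\circ\}$ is therefore a component.
\end{proof}

\begin{prop}\label{even}
Let $n=2h\geq4$ and $\lambda=(A,B,0^{n-2})$ with $A>B>h$.
Then $\lambda$ is not of DL type.
\end{prop}
\begin{proof}
Take $r=2$.
Let $\sM$ be monomial for $\Psi$ with word $\lambda'=(A-h,B-h,0^{n-2})$, and let $Z'\ni\sM$ be as in Lemma \ref{cyclic}.
The vectors $v_1=e_2$ and $v_2=e_1+e_{h+1}$ form a frame, because $\Psi^jv_1=e_{2+j}$ and $\Psi^jv_2\equiv e_{h+1+j}\pmod{t\sM}$ for $0<j<h$.
Let $Z$ be the resulting component of $X_\lambda(\Phi)$.
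Its stabilizer $P$ contains the torus $\F_{q^n}^\times$.

An element $\zeta\in\F_{q^h}^\times$ multiplies $v_1$ by $[\zeta]^{q^2}$ and $v_2$ by $[\zeta]^q$.
So $\F_{q^h}^\times$ fixes $\sL(v)\in Z$.
As $v_1,v_2$ give a basis of $\sL(v)/(t\sL(v)+\Phi\sL(v))$, this group acts on the fibers of $\gr_A$ and $\gr_B$ by $\zeta^{q^2}$ and $\zeta^q$, in some order.
These characters are different since $h\geq2$.

If $\lambda$ were of DL type, Propositions \ref{monomial} and \ref{component} (ii) would give $\delta_B=q^h\delta_A$ in $H^2_P(Z)$ for all $\ell\ne p$.
Restricting to $\F_{q^h}^\times$ and $\sL(v)$, we would find that the two characters are equal.
\end{proof}

\section{Geometric Structure of Affine Deligne-Lusztig Varieties for $\GL_n$}\label{structure}

\subsection{The Three Families}
The next lemma is essentially contained in \cite[Section 6]{CI} and \cite{Shimada2}.
We include a proof because we need the generator and the equivariance.

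\begin{lemm}\label{first}
Let $m\geq1$.
Then $X_{m\omega_1}(\Phi)$ is the disjoint union of open and closed subschemes $Y_\Lambda\cong\Omega\times\A^e$, indexed by the special lattices $\Lambda$.
The projection $Y_\Lambda\to\Omega$ is equivariant for the stabilizer of $\Lambda$.
Over $Y_\Lambda$, the universal lattice has a basis of the form $u,\Phi u,\ldots,\Phi^{n-1}u$.
\end{lemm}
\begin{proof}
As $\Phi$ is topologically nilpotent, a lattice $\sM$ has type $m\omega_1$ if and only if $\sM=\sum_{i\geq0}\cO\Phi^iu$ for some $u$.
The smallest special lattice containing $\sM$ is then $\sum_{i\geq0,\,j\in\Z}\cO\Pi^i\tau^ju$.
Let $Y_\Lambda$ be the set of $\sM$ for which this lattice is $\Lambda$.
The image of such an $\sM$ in $\Lambda/\Pi\Lambda$ is the line spanned by $u$, and it lies in $\Omega$.

Conversely, let $u\in\Lambda$ reduce to a point of $\Omega$, and put $\Lambda_j=\Pi^j\Lambda/\Pi^{j+1}\Lambda$.
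The vectors $t^i\Phi^lu$ with $0\le l<n$ and $in_0+l\kappa_0=j$ are $n'$ consecutive $\tau$-conjugates of $\Pi^ju$.
By the Moore determinant, they give a basis of $\Lambda_j$.
It follows that $\sM=\bigoplus_{0\le l<n}\cO\Phi^lu$ is a lattice containing $\Pi^{n\kappa_0}\Lambda\ni\Phi^nu$, so $\sM\in Y_\Lambda$.
The image $\sM_j$ of $\sM\cap\Pi^j\Lambda$ in $\Lambda_j$ is spanned by $r_j$ consecutive conjugates, where $r_j$ does not depend on $u$.
In particular, $\len(\Lambda/\sM)$ is a constant, and $Y_\Lambda$ is the closed set of all $\sM\subset\Lambda$ of type $m\omega_1$ with this colength.
The $Y_\Lambda$ form a locally finite partition, so they are also open.

For $j>0$ fix a rational subspace $W_j\subset\Lambda_j$ of codimension $r_j$. It is zero for large $j$.
By the Moore determinant again, $\Lambda_j=\sM_j\oplus W_j$ for all $\sM\in Y_\Lambda$.
Fix rational bases of $\Lambda_0$ and the $W_j$, lift them, and lift arbitrary vectors $w\mapsto\tilde w$ by Teichm\"uller coordinates.
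Correcting a generator successively by elements of $\sM$, we see that $\sM$ has a unique generator $u=\sum_{j\geq0}\tilde w_j$ such that $w_0$ has first coordinate $1$ and $w_j\in W_j$ for $j>0$.
This procedure works over any perfect base.
So $\sM\mapsto(w_j)_j$ is an isomorphism $Y_\Lambda\to\Omega\times\prod_{j>0}W_j$.
\end{proof}

\begin{theo}\label{product}
Let $n\geq3$ and $\lambda=(\lambda_1,1^{n-1-z},0^z)$, where $z\in\{1,n-2\}$ and $\kappa>n$.
Put $Y=X_{(\kappa-n)\omega_1}(\Psi)$.
Then $\sL\mapsto\sL^+$ is a $J_b$-equivariant morphism $X_\lambda(\Phi)\to Y$.
Moreover, $X_\lambda(\Phi)$ is the disjoint union of $n-1$ open and closed $J_b$-stable subschemes, each isomorphic over $Y$ to the product of $Y$ and an affine space.
\end{theo}
\begin{proof}
{\it Step 1: exponents.}
Let $\sL\in X_\lambda(\Phi)$, and let $u\in\sL$ generate a summand $\cO/t^{\lambda_1}$ of $\sL/\Phi\sL$.
Then
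\begin{equation}\label{onegen}
\sL\subset\cO u+\Psi\sL.
\end{equation}
So $\sM=\sL^+$ equals $\cO u+\Psi\sM$.
Hence $\sM\in Y$, it has the basis $(\Psi^lu)_{0\le l<n}$, and $\Psi^nu\in t\sM$.
Put $\epsilon_{ni+l}=t^i\Psi^lu$ for $0\le l<n$.
Each vector is uniquely a sum $\sum[x_j]\epsilon_j$, and we call the least $j$ with $x_j\neq0$ its {\it order}.
It does not depend on the generator $u$ of $\sM$.
Multiplication by $t$ raises the order by $n$.
The operator $\Psi$ raises it by at least $1$, and by exactly $1$ unless it is $\equiv-1\pmod n$.

For $0\le l<n$, let $f(l)$ be minimal such that $\sL$ contains a vector $v_l$ of order $nf(l)+l$.
We call $f$ the {\it exponent function} of $\sL$.
The $v_l$ form a basis of $\sL$, and $\len(\sM/\sL)=\sum f(l)$.
We claim that
\begin{equation}\label{steps}
f(0)=0,\qquad f(l+1)-f(l)\in\{0,1\}\quad(0\le l\le n-2).
\end{equation}
Only $f(l)\le f(l+1)$ needs an argument, and we use descending induction on $l$.
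By (\ref{onegen}), write $v_{l+1}=\alpha u+\Psi v'$ with $v'\in\sL$.
The orders of $v_{l+1}$ and $\alpha u$ differ, so $\ord\Psi v'$ is the smaller of them.
If $\ord v'\equiv-1\pmod n$, this gives $f(l+1)>f(n-1)$, contrary to the induction hypothesis.
So $\ord\Psi v'=\ord v'+1\not\equiv0\pmod n$, and hence
\begin{equation}\label{lower}
\ord v'=\ord v_{l+1}-1,\qquad\ord(\alpha u)>\ord v_{l+1}.
\end{equation}
This proves (\ref{steps}).

Consider any $\Phi$-stable lattice $\sL\subset\sM$ satisfying (\ref{steps}).
The span of $v_0,\Phi v_0,\ldots,\Phi v_{n-2}$ has exponents $0,f(0)+1,\ldots,f(n-2)+1$.
It therefore contains $t^{f(n-1)+1}\sM\ni\Phi v_{n-1}$, and we get
\begin{equation}\label{length}
\len\bigl(\sL/(\cO v_0+\Phi\sL)\bigr)=n-1-f(n-1).
\end{equation}
For $\sL\in X_\lambda(\Phi)$ and $v_0=u$ this gives $f(n-1)=z$.
So there are $\binom{n-1}z=n-1$ possible functions $f$, and their sums are pairwise different.

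{\it Step 2: $f$ is locally constant.}
The lattice $\sL^-=\bigcap_{j\geq0}\Psi^{-j}\sL$ contains $t^z\sM$.
If $v\in\sL^-$ has order $ni+l$, then $\Psi^{n-1-l}v\in\sL$ shows that $i\geq z$.
So $\sL^-=t^z\sM$, and
$$\len(\sL^+/\sL)+\len(\sL/\sL^-)=nz.$$
Both terms are lower semicontinuous on $X_\lambda(\Phi)$, so both are locally constant.
Hence the locus $X_f$ with exponent function $f$ is open and closed.
The space of pairs $(\sL,\sM)$, where $\sL\in X_f$ has colength $\sum f(l)$ in a $\Psi$-stable lattice $\sM$, is proper and universally bijective over $X_f$.
It is thus isomorphic to the perfect scheme $X_f$, so $\sL\mapsto\sL^+$ is a morphism.

It remains to find coordinates on the fiber of $X_f$ over $\sM$.
We use the generator $u$ of $\sM$ given by Lemma \ref{first}, so that these coordinates are defined over all of $Y$.

{\it Step 3: the case $z=1$.}
Here $f=(0^a,1^{n-a})$ with $1\le a<n$, and $t\sM\subset\sL$.
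By (\ref{lower}) we may choose $v_{a-1},\ldots,v_0$ successively with $v_{l+1}\equiv\Psi v_l\pmod{t\sM}$.
So
$$\sL=t\sM+\cO v+\cdots+\cO\Psi^{a-1}v$$
for a vector $v$ of order $0$.
Conversely, for any such $v$, the lattices $\sL$ and $\Psi\sL$ are diagonal in the basis $(\Psi^lv)$, with exponents $(0^a,1^{n-a})$ and $(\kappa-n+1,0^a,1^{n-a-1})$.
Hence $\sL\in X_f$.
The line spanned by $v$ in $\sM/t\sM$ is recovered as the set of $x$ with $x,\Psi x,\ldots,\Psi^{a-1}x\in\sL/t\sM$.
So the fiber is the space $\A^{n-1}$ of lines not contained in the image of $\Psi\sM$.

{\it Step 4: the case $z=n-2$.}
Here $f(l)=l$ for $l<a$ and $f(l)=l-1$ for $l\geq a$, where $1\le a<n$.
Let $\sL\subset\sM$ be any $\Phi$-stable lattice with exponent function $f$.
By (\ref{length}), $v_0$ generates a submodule of colength $1$ in $\sL/\Phi\sL$.
The latter module is not cyclic, since $v_0\notin t\sL+\Phi\sL$.
So $\sL$ has type $\lambda$, and the fiber consists of all such lattices.

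Call $ni+l$ a {\it gap} if $0\le i<f(l)$, and put $j=n(a-1)+a$.
The lattice $\sL$ contains unique vectors of the form
$$v=\epsilon_0+\sum_{g\text{ gap}}[x_g]\epsilon_g,\qquad v'=\epsilon_j+\sum_{g\text{ gap},\ g>j}[y_g]\epsilon_g,$$
and it has the basis $v,\ldots,\Phi^{a-1}v,v',\ldots,\Phi^{n-a-1}v'$.
The $x_g,y_g$ are among the standard coordinates of a Schubert cell.
Conversely, for arbitrary $x_g,y_g$ these vectors span a lattice $\sL$ with exponent function $f$.
It contains $\Phi^{n-a}v'\in t^{n-1}\sM$.
So it is $\Phi$-stable if and only if it contains $\Phi^av-tv'$.

This last vector has order greater than $j+n$.
Clear its coefficients at the non-gaps, in increasing order, by subtracting multiples of the basis vectors.
The remainder is $\sum[r_g]\epsilon_g$, over the gaps $g>j+n$, and the condition is that all $r_g$ vanish.
For each such $g$, the number $g-n$ is a gap greater than $j$.
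The multiples of $v'$ that we subtract come from operators $t^i\Phi^l$ that raise the order by more than $n$.
Therefore
$$r_g=-y_{g-n}+(\text{a function of the $x_{g'}$, and of the $y_{g'}$ with $g'<g-n$}).$$
The equations $r_g=0$ eliminate the variables $y_{g-n}$ one after another, and the other variables are free coordinates.
\end{proof}

\subsection{Classification}
\begin{proof}[Proof of Theorem \ref{main}]
The first family is covered by Lemma \ref{first}.
The second and third are the cases $z=1$ and $z=n-2$ of Theorem \ref{product}, where $\kappa>n$ means $m\geq2$ and $m\geq n-1$ respectively.
The value of $e$ follows from (\ref{dimGL}).

Conversely, let $\lambda$ be of DL type.
For $n=2$ there is nothing to prove, so let $n\geq3$.
By Lemma \ref{curves} (i), at most one value is repeated.
Passing to $\lambda^*$ if necessary, we assume $\lambda_1>\lambda_2$, and we normalize $\lambda_n=0$.

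Suppose first that $\lambda_1-\lambda_2=1$, and assume $\lambda_2>\lambda_{n-1}$.
One of $\lambda_1,\lambda_2$ equals $\lambda_{n-1}+2g$ with $g\geq1$, and the other, say $A$, is at least $\lambda_{n-1}+g$.
At least one of $A$ and $C=\lambda_n$ is not repeated.
This contradicts Proposition \ref{surface} with $m=2$.
So $\lambda=\omega_1+m\omega_{n-1}$ for some $m\geq0$, and $m\neq1$ by Lemma \ref{curves} (ii).
Thus $\lambda$ or $\lambda^*$ is in the list.
By duality, the same is true if $\lambda_{n-1}=1$.

We may now assume $\lambda_1-\lambda_2\geq2$ and $\lambda_{n-1}\neq1$.
Proposition \ref{odd} with $r=n-1$ and $h=1$ excludes $\lambda_{n-1}\geq2$.
So $\lambda_{n-1}=\lambda_n=0$, and the non-zero entries are distinct.
If $\lambda_3>0$, two of the three distinct numbers $\lambda_2,\lambda_3,\lambda_{n-1}$ have the same parity.
This contradicts Proposition \ref{surface} with $m=2$, $A=\lambda_1$ and $C=\lambda_n$.
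Hence $\lambda=(A,B,0^{n-2})$, and we may assume $B>0$, so that $n\geq4$.
There are three cases.
\begin{enumerate}[(i)]
\item If $B\geq n-1$, we get a contradiction from Proposition \ref{odd} with $r=2$ when $n$ is odd, and from Proposition \ref{even} when $n$ is even.
\item If $2\le B\le n-2$, we get a contradiction from Proposition \ref{surface} with $m=B$, $g=1$ and $c=C=0$.
\item Let $B=1$. If $A\le n-1$, then $B$ is the average of the entries $A,0^{A-1}$, contradicting Lemma \ref{curves} (ii).
So $\lambda=(A-1)\omega_1+\omega_2$ with $A-1\geq n-1$.\qedhere
\end{enumerate}
\end{proof}

\section{Groups of Other Types}\label{othertypes}
Let $G$ be almost simple and not of type $A$.
Let $V_\lambda$ be the irreducible representation of the dual group $\widehat G$ with highest weight $\lambda$.
For a simple root $\alpha$ of $G$, let $M_\alpha N_\alpha\supset B$ be the corresponding parabolic subgroup of semisimple rank one, and let $\pr_\alpha\colon U\to\mathbb G_a$ be the homomorphism with kernel $N_\alpha$.

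\begin{lemm}\label{fixed}
If $\lambda$ lies in the coroot lattice, then $V_\lambda$ has a non-zero $\widehat M_\alpha$-fixed vector for some simple root $\alpha$.
\end{lemm}
\begin{proof}
The group $\widehat G$ has a standard Levi subgroup of type $B_2$, $G_2$ or $D_4$.
Passing to a constituent of $V_\lambda$ in which the weight $0$ occurs, we may assume that $\widehat G$ has one of these types.
Let $\alpha^\vee$ be a long simple root of $\widehat G$.
The fixed space has dimension $\dim V_\lambda(0)-\dim V_\lambda(\alpha^\vee)$.
The $\lambda$ for which it is non-zero form a monoid, because invariant sections on the flag variety can be multiplied.
So it suffices to check generators of the monoid of dominant elements of the root lattice of $\widehat G$.

For $B_2$ and $G_2$ these are the two dominant roots, and the pairs of multiplicities are $(1,0)$ and $(2,1)$.
For $D_4$, in Bourbaki's numbering, they are $\varpi_2$, the three weights $2\varpi_1,2\varpi_3,2\varpi_4$, and $\varpi_1+\varpi_3+\varpi_4$.
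The pairs are $(4,1)$, $(3,1)$ and $(14,7)$ respectively.
\end{proof}

The construction of components from Mirkovi\'c-Vilonen cycles used below comes from \cite{GHKR,XZ}.
The use of Artin-Schreier sheaves to detect characters of $U$ is familiar from the classical theory; see \cite{Dudas}.

\begin{proof}[Proof of Theorem \ref{other}]
Suppose first that $\langle\alpha,\lambda\rangle=0$ for a root $\alpha$.
Some element $v$ of the Weyl group has fixed space $\mathbb R\alpha^\vee$.
Indeed, take $v=-s_\alpha$ if the Weyl group contains $-1$.
Otherwise $G$ has type $D_n$ or $E_6$, and we take a Coxeter element of the subsystem $A_1\times D_{n-2}$ or $A_5$ orthogonal to $\alpha$.
The $v$-average of $\lambda$ is zero, so $t^\lambda\dot v$ is basic and Proposition \ref{nonelliptic} applies.

Now let $\lambda$ lie in the coroot lattice, so that we may take $b=1$.
Put $d=\langle\rho,\lambda\rangle$, and let $\alpha$ be as in Lemma \ref{fixed}.
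The dimension of the $\widehat M_\alpha$-fixed space of $V_\lambda$ is the number of $d$-dimensional irreducible components of $(N_\alpha(L)K\cap Kt^\lambda K)/K$; see \cite{BG,HKM} and \cite[Section 3]{XZ}.
Let $\mathcal C\subset U(L)$ be the preimage of the perfectly smooth locus of one such component.
It is stable under $U(\cO)$ on both sides, and $\pr_\alpha(\mathcal C)\subset\cO$.
Choose a group $H=t^{-\eta}U(\cO)t^\eta$ containing $\mathcal C$ and $U(\cO)$, and put
$$Y=\{u\in H\mid u^{-1}\sigma(u)\in\mathcal C\}/U(\cO)\subset X_\lambda(1).$$
Here and below we compute modulo a small $\sigma$-stable normal subgroup of $H$.
The Lang map is \'etale, so $Y$ is perfectly smooth of dimension $d$.
The closure $Z$ of a connected component $Y_0$ of $Y$ is therefore an irreducible component of $X_\lambda(1)$.
Let $P$ be its stabilizer and $P_U=P\cap U(F)$.
After enlarging $H$, we may assume that $P_U\subset H^\sigma$. Then $P_U$ is the stabilizer of $Y_0$ in $H^\sigma$.

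The map $\pr_\alpha\colon Y\to L/\cO$ takes $\sigma$-fixed values, so it is constant on $Y_0$.
The group $P$ is $U(F)$-conjugate to the parahoric subgroup of a hyperspecial vertex in the standard apartment.
Hence $\pr_\alpha(P_U)=t^a\cO_F$ with $a\geq0$.
Choose a character $\psi$ of $F$ that is trivial on $t^{a+1}\cO_F$ but not on $t^a\cO_F$, and put $\theta=\psi\circ\pr_\alpha$.
Then $\theta|_{P_U}$ factors through the image of $P_U$ in $\oP(k)$, which is a Sylow $p$-subgroup.

We claim that $\theta|_{P_U}$ does not occur in $H^*_c(Y_0,\overline\Q_\ell)$.
By Frobenius reciprocity, it is enough to show that $\theta|_{H^\sigma}$ does not occur in $H^*_c(Y,\overline\Q_\ell)$.
Up to a shift, the $\theta$-part of the latter is $H^*_c(\mathcal C,\mathcal L_\theta)$, where $\mathcal L_\theta$ is the multiplicative local system on $H$ attached to $\theta$.
As $\psi$ is non-trivial on $\cO_F$, this local system has no cohomology on any coset of $U(\cO)$.
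The claim follows by pushing forward to $\mathcal C/U(\cO)$.

Assume that $Z$ is of DL type, with fibration $Z\to X(w)$ of relative dimension $e$.
The Steinberg representation of $\oP(k)$ occurs with weight $0$ in $H_c^{d-e}(X(w),\overline\Q_\ell)$ \cite[Proposition 3.3.15]{DMR}.
So it occurs with weight $2e$ in $H_c^{d+e}(Z,\overline\Q_\ell)$.
Its restriction to a Sylow $p$-subgroup is the regular representation, and thus contains $\theta|_{P_U}$.
On the other hand, $\dim(Z\setminus Y_0)<d$, so all weights of $H_c^{d+e}(Z\setminus Y_0,\overline\Q_\ell)$ are at least $2e+2$ \cite[Corollaire 3.3.3]{Deligne}.
By the long exact sequence, $\theta|_{P_U}$ occurs in $H_c^{d+e}(Y_0,\overline\Q_\ell)$.
This contradicts the claim.
\end{proof}

\end{document}
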